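\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumitem,a4wide}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem{mainthm}{\sc Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{\sc Example}
\setlist[enumerate]{font=\normalfont}

\newcommand{\K}{\Bbbk}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\iI}{\mathscr I}
\newcommand{\lL}{\mathscr L}
\newcommand{\rR}{\mathscr R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Hom}{\operatorname{Hom}}
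\newcommand{\End}{\operatorname{End}}
\newcommand{\can}{\mathsf{can}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title[The range of the differentiation--integration adjunction]{The range of the differentiation--integration adjunction between Hopf algebroids and Lie--Rinehart algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ardizzoni, El Kaoutit and Saracco attached two integration functors to Lie--Rinehart algebras over a commutative algebra $A$. They showed that the Tannakian one is adjoint to differentiation on Galois Hopf algebroids, under an injectivity hypothesis on $A$. We show that this hypothesis holds only for finite products of Dedekind domains, and that the adjunction holds whenever $A$ is coherent of weak global dimension at most two. If $A$ is regular of dimension at most two, the two integration functors coincide and the restriction to Galois objects is unnecessary. The bound two is optimal: over a Noetherian algebra of dimension at least three, or over a non-normal one, differentiation of Galois Hopf algebroids has no left adjoint at all. We also determine all the commutative algebras over which every finite dual coring is Galois, which settles a question of these authors.
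\end{abstract}

\maketitle

\section{Introduction}
We first recall the integration problem and what was known about it. We then state our results, together with the cases they leave open, and fix the notation.

\subsection{Motivations and overviews}
Let $A$ be a commutative algebra over a field $\K$ of characteristic zero. A commutative Hopf algebroid $\cH$ over $A$ is the coordinate ring of an affine groupoid scheme on $\operatorname{Spec}A$. Differentiating it at the identity arrows gives a Lie--Rinehart algebra $\lL(\cH)$. Ardizzoni, El Kaoutit and Saracco \cite{AES} reverse this process in two ways, both starting from the enveloping algebroid $U=\cV_A(L)$ of a Lie--Rinehart algebra $L$. The Hopf algebroid $\iI(L)=U^\circ$ is the finite dual of El Kaoutit and G\'omez-Torrecillas \cite{EG}. It is spanned by the matrix coefficients of the representations of $L$ on finitely generated projective modules. The Hopf algebroid $\iI'(L)=U^\bullet$ is the generalized Sweedler dual of Porst and Street \cite{PS}, and comes from an adjoint functor theorem.

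By \cite[Theorem B]{AES}, the functor $\iI'$ is always left adjoint to $\lL$. For the explicit functor $\iI$, that theorem has two restrictions. It concerns only \emph{Galois} Hopf algebroids, that is, those which can be reconstructed from their finitely generated projective comodules. It also assumes that the evaluation map $\zeta\colon R^\circ\to R^*$ is injective for every $A$-ring $R$. This assumption holds for hereditary Noetherian $A$ by \cite{EG}. It is used to identify the finitely generated projective comodules of $R^\circ$ with modules over $R$. Whether such an identification always exists is left open in \cite[Introduction]{EG} and in \cite[Remark 4.8]{AES}.

Two earlier ideas enter our positive results. Sch\"appi \cite{Sch} proved a Tannakian recognition theorem for flat fibre functors, and Proposition \ref{prop:flat} below is an instance of it, for which we give a direct proof. Taking double duals to obtain projective representations over a regular base of dimension two is a device used by Thomason \cite{Th} for group schemes. Our negative results rest on explicit secondary operations on representations, in the spirit of Massey products.

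\subsection{Description of main results}
The first result concerns arbitrary $A$-rings, and makes no finiteness assumption on $A$. It combines Lemma \ref{lem:galois} with Propositions \ref{prop:flat}, \ref{prop:nonflat} and \ref{prop:zeta}.

\begin{mainthm}\label{thm:A}
Let $A$ be a commutative algebra.
\begin{enumerate}[label=(\arabic*)]
\item The following assertions are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $A$ is coherent of weak global dimension at most two;
\item the coring $R^\circ$ is Galois for every $A$-ring $R$;
\item the comparison functor $\chi\colon\cA_R\to\cA^{R^\circ}$ is an isomorphism for every $A$-ring $R$.
\end{enumerate}
\item The map $\zeta\colon R^\circ\to R^*$ is injective for every $A$-ring $R$ if and only if $A$ is a finite product of Dedekind domains (fields included).
\end{enumerate}
\end{mainthm}

Part (1) answers the open question for every commutative base. By part (2), the hypothesis of \cite[Theorem B]{AES} already fails for $\K[x,y]$. The second result, proved in \S\ref{sec:adj}, shows that the conclusion holds more widely. Its part (2) improves on \cite{AES} even for Dedekind domains.

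\begin{mainthm}\label{thm:B}
\begin{enumerate}[label=(\arabic*)]
\item Let $A$ be coherent of weak global dimension at most two. Then $\iI(L)$ is Galois for every Lie--Rinehart algebra $L$, and there is a natural bijection
\begin{equation}\label{eq:adj}
\Hom_{\mathsf{CHAlgd}_A}(\cH,\iI(L))\cong\Hom_{\mathsf{LieRin}_A}(L,\lL(\cH))
\end{equation}
for every Galois Hopf algebroid $\cH$.
\item Let $A$ be regular Noetherian of dimension at most two. Then $\hat\zeta\colon\cU^\circ\to\cU^\bullet$ is an isomorphism for every cocommutative Hopf algebroid $\cU$. Hence $\iI\cong\iI'$, and \eqref{eq:adj} holds for every commutative Hopf algebroid $\cH$.
\end{enumerate}
\end{mainthm}

One would like to have \eqref{eq:adj} over every base. The third result, proved in \S\ref{sec:obs}, shows that this is false, and that no other choice of integration functor repairs it.

\begin{mainthm}\label{thm:C}
Assume one of the following conditions.
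\begin{enumerate}[label=(\roman*)]
\item There are a commutative algebra $S$, a proper ideal $\fa$ generated by a regular sequence $x_1,x_2,x_3$, and an algebra map $A\to S/\fa^4$ whose image contains the classes of the $x_i$. This holds for every Noetherian $A$ of dimension at least three.
\item $A$ is Noetherian and not normal.
\end{enumerate}
Then there is a Lie algebra $L$ over $A$, finitely generated as a module, such that $\iI(L)$ is not Galois and $\hat\zeta\colon\iI(L)\to\iI'(L)$ is not injective. Moreover, the restriction of $\lL$ to Galois Hopf algebroids has no left adjoint.
\end{mainthm}

\begin{maincor}\label{cor:D}
Let $A$ be a Noetherian algebra which is regular, or non-normal, or of dimension different from two. The following assertions are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $A$ is regular of dimension at most two;
\item $\hat\zeta\colon\iI(L)\to\iI'(L)$ is an isomorphism for every $L$;
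\item the restriction of $\lL$ to Galois Hopf algebroids has a left adjoint.
\end{enumerate}
\end{maincor}

Unlike Theorem \ref{thm:A}, the results on Lie--Rinehart algebras fall short of a complete classification. Among Noetherian bases, the only ones left out are the singular normal algebras of dimension two. The adjunction fails for some of these (Example \ref{ex:all}), but we do not decide the case of the quadric cone, for instance. Also, our counterexamples are not required to be projective modules. They do not decide what happens in higher dimension if one allows only Lie algebroids.

\subsection{Notation and basic notions}\label{ssec:not}
We follow the conventions of \cite{AES}, and quote its statements by their numbers in the arXiv version. An \emph{$A$-ring} is an algebra map $A\to R$ whose image need not be central. We write $M^*$ for the dual of a right $A$-module $M$. The category $\cA_R$ consists of the right $R$-modules which are finitely generated and projective over $A$. For an $A$-coring $C$, the category $\cA^C$ of right comodules is defined likewise.

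For either kind of category $\cA$, the coring $\rR(\cA)$ is the quotient of $\bigoplus_{P\in\cA}P^*\otimes_\K P$ by the relations
\[
[\phi u,p]=[\phi,up]\qquad(u\colon P\to Q\text{ in }\cA,\ \phi\in Q^*,\ p\in P),
\]
where $[\phi,p]$ is the class of $\phi\otimes p$. If $\{e_i,e_i^*\}$ is a dual basis of $P$, then
\[
a[\phi,p]b=[a\phi,pb],\qquad \Delta[\phi,p]=\sum_i[\phi,e_i]\otimes_A[e_i^*,p],\qquad\varepsilon[\phi,p]=\phi(p).
\]
A coring $C$ is \emph{Galois} if $\can\colon\rR(\cA^C)\to C$, $[\phi,m]\mapsto\phi(m_{(0)})m_{(1)}$, is bijective. A Hopf algebroid is Galois if its underlying coring is. The \emph{finite dual} of $R$ is $R^\circ=\rR(\cA_R)$.

For a right $A$-module $N$ and $\alpha\in\Hom_A(P,N)$, put
\[
[\alpha,p]=\sum_i\alpha(e_i)\otimes_A[e_i^*,p]\in N\otimes_AR^\circ.
\]
Again $[\alpha u,p]=[\alpha,up]$. Taking direct sums, one sees that every element of $N\otimes_AR^\circ$ has this form. The \emph{standard coaction} $p\mapsto[\id_P,p]$ defines the functor $\chi\colon\cA_R\to\cA^{R^\circ}$.

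Give $R^*$ the bimodule structure $(ahb)(r)=a\,h(br)$. A \emph{pairing} is a bimodule map $f$ from a coring $C$ to $R^*$ such that
\begin{equation}\label{eq:pairing}
f(c)(rr')=f(c_1)\big(f(c_2)(r)\,r'\big),\qquad f(c)(1)=\varepsilon(c).
\end{equation}
It induces a functor $\cA^C\to\cA_R$ by $mr=m_{(0)}f(m_{(1)})(r)$. The map $\zeta[\phi,p](r)=\phi(pr)$ is a pairing, and the functor $\cL\colon\cA^{R^\circ}\to\cA_R$ it induces satisfies $\cL\chi=\id$. We use the following results of \cite{AES}.
\begin{enumerate}[label=(F\arabic*)]
\item There is a pairing $\xi\colon R^\bullet\to R^*$ through which every pairing factors by a unique coring map. In particular $\zeta=\xi\hat\zeta$. The induced functor $\cA^{R^\bullet}\to\cA_R$ is an isomorphism (Remark 4.1, Proposition 4.9).
\item If $\cU$ is a cocommutative Hopf algebroid, then $\hat\zeta\colon\cU^\circ\to\cU^\bullet$ is a morphism of commutative Hopf algebroids, and $\xi$ is a map of $(A\otimes A)$-algebras into the convolution algebra (Theorem A). The construction $\rR$ turns symmetric monoidal functors which commute with the fibre functors into morphisms of Hopf algebroids (\S3.1).
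\item For $U=\cV_A(L)$ there is a natural bijection from $\Hom(\cH,U^\bullet)$ to $\Hom(L,\lL(\cH))$. It sends $g$ to the map $X\mapsto[h\mapsto-\xi(g(h))(X)]$ (Theorem 7.1).
\item A commutative Hopf algebroid which is faithfully flat over $A\otimes A$ is Galois (Example 3.9).
\end{enumerate}

\section{The finite dual: The general case of $A$-rings}\label{sec:rings}
In this section we prove Theorem \ref{thm:A}. The first two lemmas are also used for Lie--Rinehart algebras.

\subsection{A criterion and an obstruction}

\begin{lemma}\label{lem:galois}
The coring $R^\circ$ is Galois if and only if every $M\in\cA^{R^\circ}$ carries the standard coaction of $\cL(M)$, that is, if and only if $\chi$ is an isomorphism.
\end{lemma}
\begin{proof}
The map $\rR(\chi)$ is a right inverse of both $\can$ and $\rR(\cL)$. If $\can$ is bijective, it follows that $\rR(\cL)=\can$. This says that $\phi(m_{(0)})m_{(1)}=[\phi,m]$ for all $\phi\in M^*$ and $m\in M$, so the coaction is standard. Conversely, if $\chi$ is an isomorphism then $\rR(\chi)$ is bijective, and hence so is $\can$.
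\end{proof}

\begin{lemma}\label{lem:obstruction}
Let $g,h\in R^\circ$ be group-like. Suppose that $0\ne c\in R^\circ$ satisfies
\[
\zeta(c)=0,\qquad\Delta(c)=g\otimes_Ac+c\otimes_Ah.
\]
Then $R^\circ$ is not Galois, and $\hat\zeta(c)=0$.
\end{lemma}
\begin{proof}
We have $\varepsilon(c)=\zeta(c)(1)=0$. So $e_1\mapsto e_1\otimes g$, $e_2\mapsto e_1\otimes c+e_2\otimes h$ defines a coaction on $A^2$. Replacing $c$ by $0$ gives a different coaction which induces the same action of $R$. Now apply Lemma \ref{lem:galois}. By (F1) the two coactions become equal over $R^\bullet$, whence $\hat\zeta(c)=0$.
\end{proof}

\subsection{The base algebras over which finite duals are Galois}

\begin{proposition}\label{prop:flat}
If $A$ is coherent of weak global dimension at most two, then $R^\circ$ is Galois for every $A$-ring $R$.
\end{proposition}
\begin{proof}
The kernel of a map of finitely generated projective $A$-modules is finitely presented and flat, hence projective. Thus $\cA_R$ has kernels, and the category of pairs $(P,p)$ with $P\in\cA_R$ and $p\in P$ is cofiltered. The forgetful functor from $\cA_R$ to vector spaces is therefore the filtered colimit, over these pairs, of the functors $\Hom_R(P,-)$. Tensoring over $\cA_R$ with $\Hom_A(-,N)$ gives
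\[
N\otimes_AR^\circ=\varinjlim_{(P,p)}\Hom_A(P,N).
\]
In particular, if $[\alpha,p]=0$, then $\alpha u=0$ for some morphism $u\colon P'\to P$ whose image contains $p$.

Let $(M,\varrho)\in\cA^{R^\circ}$ and $m\in M$. Write $\varrho(m)=[\alpha,p]$ with $\alpha\colon P\to M$. The counit axiom gives $\alpha(p)=m$. Define $\tilde\alpha\colon P\to M\otimes_AR^\circ$ by $\tilde\alpha(q)=[\alpha,q]$. Coassociativity reads $[\varrho\alpha,p]=[\tilde\alpha,p]$. Apply the previous paragraph to $N=M\otimes_AR^\circ$, and replace $P$ by $P'$. We may then assume that $\varrho\alpha=\tilde\alpha$. This means that $\alpha\colon\chi(P)\to M$ is colinear, so $\alpha\colon P\to\cL(M)$ is a morphism in $\cA_R$. Consequently $\varrho(m)=[\alpha,p]=[\id_M,m]$, and Lemma \ref{lem:galois} applies.
\end{proof}

\begin{proposition}\label{prop:nonflat}
If $R^\circ$ is Galois for every $A$-ring $R$, then $A$ is coherent of weak global dimension at most two.
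\end{proposition}
\begin{proof}
It suffices to show that every dual module $V=N^*$ is flat. Indeed, all products of copies of $A$ are then flat, so $A$ is coherent by Chase's theorem \cite{Ch}. Kernels of maps between finite free modules are duals, so every finitely presented module has flat dimension at most two.

Suppose that $V$ is not flat, and choose an exact sequence $0\to E\to G\to V\to0$ with $G$ free. Let $R$ be the square-zero extension of $A^4$ by $N\oplus A\oplus(E\otimes_\K A)$, with the three summands placed on the arrows of the quiver $0\to1\to2\to3$. An object of $\cA_R$ is then a sum $P=P_0\oplus\dots\oplus P_3$ of finitely generated projective modules, together with maps
\[
f_1\colon P_0\to\Hom_A(N,P_1)=P_1\otimes_AV,\qquad f_2\colon P_1\to P_2,\qquad f_3\colon P_2\otimes_AE\to P_3 .
\]
Here $f_1$ and $f_2$ are $A$-linear, $f_3$ is only $\K$-linear, and $(f_2\otimes V)f_1=0=f_3(f_2\otimes E)$.

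For $p\in P_0$, lift $f_1(p)$ to $y\in P_1\otimes_AG$. Then $(f_2\otimes G)y$ lies in $P_2\otimes_AE$, and
\[
\theta_P(p)=f_3\big((f_2\otimes G)y\big)\in P_3
\]
does not depend on $y$. Extend $\theta_P$ by zero on $P_1\oplus P_2\oplus P_3$. It is $\K$-linear and natural in $P$. So $\theta[\phi,p]=\phi(\theta_P(p))$ is a well-defined map $R^\circ\to A$.

As $V$ is not flat, some map $f_2\colon P_1\to P_2$ of finite free modules has $\operatorname{Tor}_1^A(\operatorname{coker}f_2,V)\ne0$. Thus there is $y\in P_1\otimes_AG$ such that $z=(f_2\otimes G)y$ lies in $P_2\otimes_AE$ but not in the image of $f_2\otimes E$. Take $P_0=P_3=A$. Let $f_1(1)$ be the class of $y$, and let $f_3$ vanish on the image of $f_2\otimes E$ with $f_3(z)=1$. Put $c=[\phi,p]$, where $p=1\in P_0$ and $\phi$ is the projection onto $P_3$. Then $\theta(c)=1$. On the other hand $\zeta(c)=0$, because $pR\subseteq P_0\oplus P_1$.

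It remains to compute $\Delta(c)=\sum_e[\phi,e]\otimes_A[e^*,p]$ in a homogeneous basis. There are morphisms
\[
(0,\id,f_2,0)\colon(0,P_1,P_1,0)\to P,\qquad(0,f_2,\id,0)\colon P\to(0,P_2,P_2,0),
\]
where the middle arrow of both auxiliary modules is the identity. The first shows that $[\phi,e]=0$ for $e\in P_1$. The second shows that $[e^*,p]=0$ for $e\in P_2$. Hence $\Delta(c)=g\otimes_Ac+c\otimes_Ah$, where $g$ and $h$ are the group-like coefficients of the submodule $P_3$ and the quotient $P_0$. By Lemma \ref{lem:obstruction}, $R^\circ$ is not Galois.
\end{proof}

\subsection{The zeta map}

\begin{proposition}\label{prop:zeta}
The map $\zeta\colon R^\circ\to R^*$ is injective for every $A$-ring $R$ if and only if every ideal of $A$ is finitely generated and projective, that is, if and only if $A$ is a finite product of Dedekind domains.
\end{proposition}
\begin{proof}
Sufficiency is due to \cite{EG}: if $\phi(pR)=0$, then $[\phi,p]=0$ because $pR\in\cA_R$.

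Conversely, let $I$ be an ideal, let $\iota\in I^*$ be the inclusion, and put $E=I^*/II^*$. Let $R$ be the square-zero extension of $A^3$ by $I\oplus(E\otimes_\K A)$, placed on the quiver $0\to1\to2$. An object of $\cA_R$ has an $A$-linear map $f_1\colon P_0\to P_1\otimes_AI^*$ and a $\K$-linear map $f_2\colon P_1\otimes_AE\to P_2$. Composing them through the projection $I^*\to E$ gives a natural $\K$-linear map $P_0\to P_2$. As above, this defines $\theta\colon R^\circ\to A$.

Suppose that the class $\bar\iota\in E$ is nonzero. Take $P_0=P_1=P_2=A$ and $f_1(1)=\iota$, and choose $f_2$ with $f_2(\bar\iota)=1$. This is an $R$-module: paths of length two act as zero, since $\iota(I)E=0$. Its coefficient $c$ from $P_0$ to $P_2$ has $\theta(c)=1$ and $\zeta(c)=0$. So injectivity of $\zeta$ forces $\iota=\sum_it_i\nu_i$ with $t_i\in I$ and $\nu_i\in I^*$. This is a finite dual basis for $I$.
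\end{proof}

\section{Integration as a left adjoint of differentiation}\label{sec:adj}
We now prove Theorem \ref{thm:B}. We also show that, over a Lie algebra, only the finite dual can serve as the value of a left adjoint.

\subsection{The adjunction for Galois Hopf algebroids}

\begin{proposition}\label{prop:adj}
Let $L$ be a Lie--Rinehart algebra and $U=\cV_A(L)$.
\begin{enumerate}[label=(\arabic*)]
\item If $U^\circ$ is Galois, then composition with $\hat\zeta$ is a bijection $\Hom(\cH,U^\circ)\to\Hom(\cH,U^\bullet)$ for every Galois $\cH$.
\item Suppose that $L$ has zero anchor, and that the functor $\cH\mapsto\Hom(L,\lL(\cH))$ is representable in the category of Galois Hopf algebroids. Then $U^\circ$ is Galois.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $g\colon\cH\to U^\bullet$ be a morphism. The pairing $\xi g$ is a map of $(A\otimes A)$-algebras, so the induced functor $\Phi\colon\cA^\cH\to\cA_U$ is symmetric monoidal. Thus $f=\rR(\Phi)\circ\can^{-1}$ is a morphism of Hopf algebroids $\cH\to U^\circ$. It sends $\phi(m_{(0)})m_{(1)}$ to $[\phi,m]$. Such elements span $\cH$, so $\zeta f=\xi g$, and $\hat\zeta f=g$ by (F1).

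Suppose that also $\hat\zeta f'=g$. Then $f'$ turns each $M\in\cA^\cH$ into a $U^\circ$-comodule with underlying module $\Phi(M)$. Its coaction is standard by Lemma \ref{lem:galois}. Hence $f'$ also sends $\phi(m_{(0)})m_{(1)}$ to $[\phi,m]$, and $f'=f$.

(2) By (F3) there are a Galois Hopf algebroid $\cG$ and a morphism $g\colon\cG\to U^\bullet$ which induces bijections $\Hom(\cH,\cG)\to\Hom(\cH,U^\bullet)$ for all Galois $\cH$. We claim that the functor $\Phi\colon\cA^\cG\to\cA_U$ induced by $\xi g$ is an isomorphism. This suffices, since then $\cG\cong\rR(\cA^\cG)\cong U^\circ$ as corings.

The Hopf algebroid $A\otimes\K[\mathrm{GL}_n]\otimes A$ is Galois by (F4). Its morphisms to a Hopf algebroid $\cH'$ are the $\cH'$-coactions on $A^n$. So, by (F1), every $U$-action on a finite free $A$-module comes from exactly one $\cG$-coaction.

Let $u\colon P\to Q$ be a $U$-linear map between such free comodules. Transporting the coaction of $P\oplus Q$ along the automorphism $1+u$ does not change the action. Hence it does not change the coaction, and $u$ is colinear.

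As the anchor is zero, every finitely generated projective module carries the trivial action of $L$. So each object of $\cA_U$ is a direct summand of a free one, and the corresponding idempotent is colinear. This shows that each object of $\cA_U$ comes from a coaction. Adding a complement with a fixed coaction reduces the uniqueness of that coaction, and the colinearity of $U$-linear maps, to the free case.
\end{proof}

Theorem \ref{thm:B}(1) follows from Propositions \ref{prop:flat} and \ref{prop:adj}(1), together with (F3).

\subsection{The comparison of the two duals}

\begin{proof}[Proof of Theorem \ref{thm:B}(2)]
Right $\cU$-modules form a closed symmetric monoidal category, with tensor product $\otimes_A$ and inner homs $\Hom_A$ (see \cite[\S2.2]{AES}). So the canonical map $M\to M^{**}$ is a natural morphism of $\cU$-modules. If $M$ is finitely generated over $A$, then $M^{**}\in\cA_\cU$. Indeed, the dual of a finitely generated module is the kernel of a map of finite free modules, and $A$ has global dimension at most two.

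\emph{Step 1. Let $N$ be a right $A$-module whose points are separated by $N^*$. Then the map}
\[
N\otimes_A\cU^\circ\to\Hom_A(\cU,N),\qquad[\alpha,p]\mapsto\big(u\mapsto\alpha(pu)\big),
\]
\emph{is injective.} Suppose that $\alpha\colon P\to N$ vanishes on $M=p\,\cU$. The inclusion of $M$ induces a morphism $j\colon M^{**}\to P^{**}=P$ in $\cA_\cU$ whose image contains $p$. For $\lambda\in N^*$ we have $\lambda\alpha j=(\lambda\alpha|_M)^{**}=0$. Hence $\alpha j=0$ and $[\alpha,p]=0$.

\emph{Step 2.} Taking $N=A$ shows that $\zeta$ is injective. The antipode $\mathcal S$ of $\cU^\circ$ is bijective and exchanges the two actions of $A$. So the maps $c\mapsto\zeta(\mathcal Sc)(u)$, for $u\in\cU$, are right $A$-linear and separate points. We may therefore take $N=\cU^\circ$ in Step 1. It follows that the map $\Psi$ from $\cU^\circ\otimes_A\cU^\circ$ to functions on $\cU\times\cU$ given by
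\[
\Psi(c\otimes c')(u,v)=\zeta(c)\big(\zeta(c')(u)\,v\big)
\]
is injective.

\emph{Step 3. Every pairing $f\colon C\to\cU^*$ takes values in $\zeta(\cU^\circ)$.} Make $\cU^*$ a right $\cU$-module by $(h\cdot u)(v)=h(uv)$. For $c\in C$, formula \eqref{eq:pairing} gives $f(c)\cdot u=f(c_1)\cdot f(c_2)(u)$. Thus $M=f(c)\cdot\cU$ lies in the $A$-span of the finitely many elements $f(c_1)$, and is finitely generated over $A$. The linear form $h\mapsto h(1)$ on $M$ extends to a linear form $\phi$ on $M^{**}$. If $p\in M^{**}$ is the image of $f(c)$, then $f(c)=\zeta[\phi,p]$.

We conclude that $f=\zeta g$ for a unique bimodule map $g\colon C\to\cU^\circ$. By \eqref{eq:pairing}, $g$ preserves counits, and $\Psi$ sends both $\Delta(g(c))$ and $g(c_1)\otimes g(c_2)$ to $(u,v)\mapsto f(c)(uv)$. So $g$ is a coring map by Step 2. Thus $(\cU^\circ,\zeta)$ has the universal property of $(\cU^\bullet,\xi)$, and $\hat\zeta$ is an isomorphism. The remaining assertions follow from (F3).
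\end{proof}

\section{Obstructions to the adjunction}\label{sec:obs}
In this section $L$ is a Lie algebra over $A$, that is, its anchor is zero, and $U$ is its enveloping algebra. We regard the objects of $\cA_U$ as representations $L\to\End_A(P)$, through $Xp=-p\cdot X$.

Scalars are now morphisms, so $U^\circ$ is a Hopf algebra over $A$. Its unit is the coefficient of the trivial module, and $[\phi,p]=\phi(p)1$ whenever $\phi$ or $p$ is invariant. If $c$ is primitive, \eqref{eq:pairing} shows that $\zeta(c)$ is determined by its values on a set of generators of $L$. By Lemma \ref{lem:obstruction} and Proposition \ref{prop:adj}(2), the conclusions of Theorem \ref{thm:C} hold as soon as
\begin{equation}\label{eq:goal}
\text{$U^\circ$ has a nonzero primitive element $c$ with $\zeta(c)=0$.}
\end{equation}
We construct such an $L$ under each of the two hypotheses.

\subsection{A secondary operation in three variables}
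Assume condition (i) of Theorem \ref{thm:C}. Put $\bar S=S/\fa^4$, and write $\equiv_k$ for congruence modulo $\fa^k$. We use the dot and cross products of triples, keeping the order of the factors. For instance, $(u\times v)_1=u_2v_3-u_3v_2$. For $x=(x_1,x_2,x_3)$ and triples $u,v$ of operators, we have
\begin{equation}\label{eq:cross}
(x\times u)\times(x\times v)=x\,\big(x\cdot(u\times v)\big).
\end{equation}

The graded ring $\operatorname{gr}_\fa S$ is a polynomial ring over $S/\fa$ on the classes of the $x_i$ \cite[Theorem 16.2]{Ma}. The Koszul complex of these classes is exact in positive degrees. Subtracting leading forms one degree at a time, we get the following. If $Y$ is a projective $\bar S$-module, $v\in Y^3$, $y\in Y$ and $k\le4$, then
\begin{enumerate}[label=(K\arabic*)]
\item $x\cdot v\equiv_k0$ implies $v\equiv_{k-1}x\times v'$ for some $v'\in Y^3$;
\item $x\times v\equiv_k0$ implies $v\equiv_{k-1}xy'$ for some $y'\in Y$;
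\item $xy\equiv_k0$ implies $y\equiv_{k-1}0$.
\end{enumerate}

Let $Y$ be a finitely generated projective $\bar S$-module. Suppose given $a,b\in\End(Y)^3$ and $m\in Y$ with
\begin{equation}\label{eq:data}
x\cdot a=x\cdot b=0,\qquad[a_i,b_j]=0,\qquad(a\times a)m=(b\times b)m=0.
\end{equation}
By (K1), we can choose $\alpha,\beta\in\End(Y)^3$ with $a\equiv_3x\times\alpha$ and $b\equiv_3x\times\beta$. Put $w=x\cdot(\beta\times\beta)$.

\begin{lemma}\label{lem:eta}
There are $\gamma\in Y^3$ and $\delta\in\fa\End(Y)$ such that
\[
(\alpha\times\alpha)m\equiv_2x\times\gamma,\qquad[w,\alpha]\equiv_3x\delta .
\]
The class $\eta$ of $w\gamma-[\delta,\alpha]m$ in $(Y/\fa^2Y)^3$ depends only on $(Y,a,b,m)$.
\end{lemma}
\begin{proof}
Since $\fa\cdot\fa^3=0$ in $\bar S$, we may replace $a$ and $b$ by $x\times\alpha$ and $x\times\beta$ in the quadratic relations of \eqref{eq:data}. By \eqref{eq:cross} we get $b\times b=xw$. So (K3) shows that $wm\equiv_30$, and that $w$ is independent of $\beta$ modulo $\fa^3$. In the same way $x\cdot(\alpha\times\alpha)m\equiv_30$, and (K1) provides $\gamma$.

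From $[a_i,b_j]=0$ and (K2) we obtain a triple $\epsilon$ with $[\alpha_i,x\times\beta]\equiv_3x_i\epsilon$ for all $i$. Taking the dot product with $x$ gives $x_i(x\cdot\epsilon)=0$. So $\epsilon\equiv_2x\times\mu$ for some triple $\mu$, by (K3) and (K1). Now $x\times([\alpha_i,\beta]-x_i\mu)\equiv_30$, and (K2) gives
\[
[\alpha_i,\beta]\equiv_2x_i\mu+x\nu_i
\]
with $\nu_i\in\End(Y)$. The terms $x\nu_i$ do not contribute to $[\alpha_i,w]$, so
\[
[\alpha_i,w]\equiv_3x_i\;x\cdot(\mu\times\beta+\beta\times\mu).
\]
This provides $\delta\in\fa\End(Y)$.

For fixed $\alpha$, the operator $\delta$ is unique modulo $\fa^2$ by (K3), and $\gamma$ is unique modulo $\fa$ by (K2). Since $w\in\fa\End(Y)$, the class $\eta$ depends at most on $\alpha$.

By (K2), any other choice satisfies $\alpha'\equiv_2\alpha+xu$ with $u\in\End(Y)$. Then $\alpha'\times\alpha'\equiv_2\alpha\times\alpha+x\times[u,\alpha]$. So we may take $\gamma'=\gamma+[u,\alpha]m$ and $\delta'=\delta+[w,u]$. Using $wm\equiv_20$ and $[w,\alpha]\equiv_20$, we find
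\[
w\gamma'-w\gamma\equiv_2[w,[u,\alpha]]m\equiv_2[[w,u],\alpha]m\equiv_2[\delta',\alpha']m-[\delta,\alpha]m .
\]
The last congruence holds because $\delta'$ and $\alpha'-\alpha$ both vanish modulo $\fa$. Thus $\eta$ is unchanged.
\end{proof}

Choose preimages of the $x_i$ in $A$, and denote them by the same letters. Let $L$ be the Lie algebra over $A$ with generators $a_1,a_2,a_3,b_1,b_2,b_3,m$ and relations
\begin{equation}\label{eq:L}
x\cdot a=x\cdot b=0,\qquad[a_i,b_j]=0,\qquad[[a_i,a_j],m]=[[b_i,b_j],m]=0,
\end{equation}
in which, moreover, all brackets of length six vanish. It is finitely generated as an $A$-module.

For $P\in\cA_U$, apply Lemma \ref{lem:eta} to $Y=\End_A(P)\otimes_A\bar S$, with the adjoint actions of $a$ and $b$ and the element given by $m$. Let $\theta_P\in\End_A(P)\otimes_AS/\fa^2$ be the first component of $\eta$. Since $\eta$ does not depend on choices, $\theta_{P\oplus Q}=\theta_P\oplus\theta_Q$, and $\theta_P$ commutes with the automorphisms of $P$. For a morphism $u\colon P\to Q$, the automorphism $1+u$ of $P\oplus Q$ then gives $u\theta_P=\theta_Qu$. We obtain a linear map
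\[
\theta\colon U^\circ\to S/\fa^2,\qquad[\phi,p]\mapsto\phi(\theta_Pp).
\]

\begin{proposition}\label{prop:three}
The Lie algebra \eqref{eq:L} satisfies \eqref{eq:goal}.
\end{proposition}
\begin{proof}
\emph{Step 1: the modules.} Let $F=A^3$, with standard basis $e_i$. Consider the following modules, graded in degrees $0,1,2$. Each carries operators $\alpha(n)$ of degree one which depend linearly on $n\in F$:
\[
\begin{array}{lll}
Q=A\oplus F\oplus\Lambda^2F,&\alpha(n)1=n,&\alpha(n)v=n\wedge v;\\
D=A\oplus F\oplus F,&\alpha(n)1=n,&\alpha(n)v=(x\cdot v)n;\\
E=0\oplus A\oplus F,&\alpha(n)1=n.&
\end{array}
\]
Put $\alpha_i=\alpha(e_i)$ and $a=x\times\alpha$. Thus $a_i=\alpha(n_i)$ with $n_i=e_i\times x$, and $x\cdot n_i=0$. Two maps commute with the $a_i$:
\begin{itemize}
\item $q\colon Q\to D$, the identity in degrees $0$ and $1$, with $q(n\wedge v)=(x\cdot v)n-(x\cdot n)v$;
\item $\pi\colon D\to E$, given by $v\mapsto x\cdot v$ in degree $1$ and by the identity in degree $2$.
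\end{itemize}
On a tensor product of two of these modules, let $\alpha$ and $a$ act on the first factor. Let $\beta$ and $b=x\times\beta$ be the same operators on the second factor. With $m$ acting as zero, the tensor product is an $L$-module.

Let $W$ be the bigraded module with $W_{ij}=D_i\otimes D_j$ for $(i,j)\neq(2,2)$ and $W_{22}=A$. Its operators are those of $D\otimes D$, except for the ones landing in $W_{22}$:
\[
\alpha(n)(v\otimes v')=\det(n,v,v')\ \text{ on }W_{12},\qquad
\beta(n')(v\otimes v')=\det(v,v',n')\ \text{ on }W_{21}.
\]
Contracting $n\wedge v\wedge v'\wedge n'=0$ with $x$ shows that, whenever $x\cdot n=0$,
\begin{equation}\label{eq:cramer}
(x\cdot v)\det(n,v',n')=(x\cdot v')\det(n,v,n')-(x\cdot n')\det(n,v,v').
\end{equation}
Taking also $x\cdot n'=0$, we get $[a_i,b_j]=0$ on $W_{11}$, which is the only place where this has to be checked.

Define $j\colon D\otimes Q\to W$ as $1\otimes q$ outside bidegree $(2,2)$, and by $v\otimes(n'\wedge v')\mapsto\det(v,v',n')$ in that bidegree. It commutes with the $b_i$ by definition, and with the $a_i$ by \eqref{eq:cramer}.

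Finally, let $P=Ap\oplus W$. The $a_i$ and $b_i$ kill $p$. The generator $m$ kills $W$ and sends $p$ to $v_0=1\otimes1\in W_{00}$. Since $a_ia_j1=(x\cdot n_j)n_i=0$ in $D$, the relations \eqref{eq:L} hold. Brackets of length six vanish for degree reasons. Let $\phi$ be the projection of $P$ onto $W_{22}$, and put $c=[\phi,p]$.

\emph{Step 2: $c\neq0$.} The element $m$ lies in the direct summand $\Hom_A(Ap,W)\cong W$ of $\End_A(P)$. So we may compute $\eta$ for $v_0\in W\otimes_A\bar S$, using the given $\alpha$ and $\beta$. We have $\alpha_i\alpha_jv_0=x_je_i\in W_{20}$, and so $\gamma_i=-e_i\in W_{20}$.

The same computation in the second factor shows that $w$ kills $W_{00}$ and $W_{10}$. For $v\in W_{20}$ we have $\beta_j\beta_lv=\det(v,e_l,e_j)$, whence $wv=-2\,x\cdot v$. It follows that $[w,\alpha_i]v_0=0$, and that $[w,\alpha_i]v=-2x_i(x\cdot v)$ for $v\in W_{10}$. By (K3), $\delta v_0\equiv_20$ and $\delta v\equiv_2-2\,x\cdot v$ on $W_{10}$. Therefore
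\[
w\gamma_i-[\delta,\alpha_i]v_0\equiv_22x_i+2x_i=4x_i\in W_{22}\otimes_A\bar S .
\]
Thus $\theta(c)=4x_1$, which is nonzero in $S/\fa^2$.

\emph{Step 3: $c$ is primitive.} Write $\Delta(c)=\sum_e[\phi,e]\otimes[e^*,p]$ in a homogeneous basis of $P$. The form $p^*$ and the vectors of $W_{22}$ are invariant. So these two basis vectors contribute $c\otimes1+1\otimes c$. We show that the other terms add up to zero.

Put $\bar D=D/D_2$, and identify $D\otimes\bar D$ with the sum of the $W_{ij}$ for $j\le1$. Let $\bar\pi\colon P\to E\otimes\bar D$ be the projection onto this sum followed by $\pi\otimes1$. It kills $p$ and $v_0$, and is a morphism of $L$-modules. Hence
\begin{equation}\label{eq:kill}
[\psi\bar\pi,p]=0\qquad\text{for all }\psi\in(E\otimes\bar D)^*.
\end{equation}
As $\pi$ is the identity in degree two, $[e^*,p]=0$ for basis vectors $e$ of $W_{20}$ and $W_{21}$. Exchanging the two factors gives the same for $W_{02}$ and $W_{12}$. So it suffices to sum over a basis of $D\otimes\bar D$.

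The form $\phi j$ is supported on $D_2\otimes Q_2$, so $\phi j=\phi'(\pi\otimes1)$ for a form $\phi'$ on $E\otimes Q$. Identify $\bar D$ with $Q_0\oplus Q_1$ as an $A$-module. For $e\in D\otimes\bar D$ we have $j(e)=e$, and therefore $[\phi,e]=[\phi',\bar\pi e]$. Letting $f$ run over a basis of $E\otimes\bar D$, we get from \eqref{eq:kill} that
\[
\sum_e[\phi',\bar\pi e]\otimes[e^*,p]=\sum_f[\phi',f]\otimes[f^*\bar\pi,p]=0 .
\]

Thus $c$ is primitive. Since $\phi(Xp)=0$ for each of the seven generators $X$, we have $\zeta(c)=0$.
\end{proof}

Suppose that $A$ is Noetherian of dimension at least three, and let $\fp$ be a prime of height at least three. By Hochster and Huneke \cite{HH}, a Noetherian local ring containing a field has an algebra $S$ in which every system of parameters is a regular sequence generating a proper ideal. Apply this to $A_\fp$, and take for the $x_i$ the images of three elements of $A$ which are part of a system of parameters. Then (i) holds. When $A$ is regular, $S=A_\fp$ will do.

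\subsection{Non-normal base algebras}
Assume that $A$ is Noetherian and not normal. By Serre's criterion \cite[Theorem 23.8]{Ma}, there is a prime $\fp$ such that $A'=A_\fp$ has depth at most one and is not regular. Let $\fm$ be its maximal ideal and $K$ its residue field. A prime on a module will denote localization at $\fp$.

\begin{lemma}\label{lem:B}
There are a finite free commutative $A$-algebra $B$, an element $\sigma\in\fp B$ and a form $t\in B^*$ with the following properties.
\begin{enumerate}[label=(\arabic*)]
\item The image of $t(\sigma)$ in $A'$ does not belong to $\fm^2$.
\item Let $J$ be the annihilator of $\sigma$ in $B$. There is an $A'$-linear map $\lambda\colon\Hom_{A'}(J',A')\to K$ such that $\lambda(\beta|_{J'})$ is the class of $\beta(1)$, for every $\beta\in\Hom_{A'}(B',A')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $u\in\fp$ whose image is not in $\fm^2$.

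Suppose that $A'$ has depth zero. Take $B=A$, $\sigma=u$ and $t=\id$. Let $s\ne0$ belong to the socle of $A'$, so that $s\in J'$. Choose a $K$-linear form $\lambda_0$ on the socle with $\lambda_0(s)=1$, and put $\lambda(\nu)=\lambda_0(\nu(s))$.

Suppose that $A'$ has depth one. View $O=\Hom_{A'}(\fm,A')$ inside the total ring of fractions of $A'$. The $K$-vector space $O/A'=\operatorname{Ext}^1_{A'}(K,A')$ is nonzero. Pick $\tau\in O\setminus A'$. Since $A'$ is not regular, $\fm$ is not invertible. So $\tau\fm\subseteq\fm$, and $\tau$ is integral over $A'$. After multiplying $\tau$ by an element of $A\setminus\fp$, we may assume that it is a root of a monic polynomial $g\in A[Z]$, of degree $d$ say. Put $B=A[Z]/(g)$, and let $t$ be the coefficient of $Z^{d-1}$.

Write $g=(Z-\tau)h$, with $h$ monic over $A'[\tau]$. The coefficients of $uh$ lie in $\fm$. After multiplying $u$ by an element of $A\setminus\fp$, the class of $uh$ in $B'$ comes from some $\sigma\in\fp B$. Then $t(\sigma)$ maps to $u$, which proves (1).

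For $r\in\fm$, the element $rZ-r\tau$ of $B'$ annihilates $\sigma$. So each $\nu\colon J'\to A'$ defines an element $r\mapsto\nu(rZ-r\tau)$ of $O$. Let $\lambda(\nu)$ be its image under a linear form $O/A'\to K$ which sends $\tau$ to $-1$. For $\nu=\beta|_{J'}$ this element of $O$ is $\beta(Z)-\tau\beta(1)$, which proves (2).
\end{proof}

\begin{proposition}\label{prop:nonnormal}
The Lie algebra
\[
L=\left\{\begin{pmatrix}j&b\\ j'&-j\end{pmatrix}\ :\ b\in B,\ j,j'\in J\right\}\subseteq\mathfrak{sl}_2(B)
\]
satisfies \eqref{eq:goal}.
\end{proposition}
\begin{proof}
\emph{Step 1: two primitive elements.} Let $P=B^2$, with basis $e_1,e_2$ over $B$. The algebra $B$ acts on $P$ by endomorphisms of $L$-modules. The vectors in $\sigma Be_1$ are invariant, and so are the forms $\beta\sigma\pr_2$ for $\beta\in B^*$. Put $\phi=t\,\pr_1$ and
\[
c_1=[\phi,\sigma e_2]=[\phi\sigma,e_2]\in\fp U^\circ .
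\]
Let $\{b_l,b_l^*\}$ be a dual basis of $B$. Using $\sum_l\sigma b_l\otimes b_l^*=\sum_lb_l\otimes b_l^*\sigma$, we get
\begin{align*}
\Delta(c_1)&=\sum_l[\phi,\sigma b_le_1]\otimes[b_l^*\pr_1,e_2]+\sum_l[\phi,b_le_2]\otimes[b_l^*\sigma\pr_2,e_2]\\
&=\sum_lt(\sigma b_l)1\otimes[b_l^*\pr_1,e_2]+\sum_l[\phi,b_le_2]\otimes b_l^*(\sigma)1=1\otimes c_1+c_1\otimes1 .
\end{align*}

The form $\ell(X)=\phi(X\sigma e_2)=t(\sigma b)$ on $L$ vanishes on $[L,L]\subseteq\mathfrak{sl}_2(J)$. Let $M=A^2$, with $X$ acting as $\left(\begin{smallmatrix}0&\ell(X)\\0&0\end{smallmatrix}\right)$. Its upper right coefficient $c_2$ is primitive. The forms $\zeta(c_1)$ and $\zeta(c_2)$ agree on $L$, so $\zeta(c_2-c_1)=0$. It remains to prove that $c_2\notin\fp U^\circ$.

\emph{Step 2.} Suppose that $c_2\in\fp U^\circ$. This relation involves only finitely many modules and morphisms. So it already holds in $N^*\otimes_TN$, where $N\in\cA_U$ has $M$ as a direct summand and $T=\End_L(N)$. Put $\bar N=N\otimes_AK$.

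Let $X_+(b)$ and $X_-(j)$ denote the actions on $N$ of the strictly upper and strictly lower triangular elements of $L$, and put $e=X_+(1)$. Then $[e,[e,X_-(j)]]=-2X_+(j)$. Regard $X_-$ as an element of $\Hom_{A'}(J',A')\otimes_{A'}\End(N')$, and let $f\in\End_K(\bar N)$ be its image under $\lambda\otimes1$. Lemma \ref{lem:B}(2) gives
\[
[\bar e,[\bar e,f]]=-2\bar e .
\]
The operators $\bar e$ and $f$ commute with $T$, and both vanish on $M\otimes_AK$.

Let $\mathfrak g$ be the Lie algebra over $K$ which they generate, and put $h=[\bar e,f]$. We have $[h,\bar e]=2\bar e$ and $h\in[\bar e,\mathfrak g]$. By Morozov's lemma \cite[Chapter III, \S11]{Ja}, these two conditions imply that some $f'\in\mathfrak g$ satisfies $[\bar e,f']=h$ and $[h,f']=-2f'$. So $\bar N$ is an $\mathfrak{sl}_2$-module. Let $\Pi$ be the projection onto its invariants along the other isotypic components. Then $\bar e\,\Pi=\Pi\,\bar e=0$. Moreover, $\Pi$ commutes with $T$ and is the identity on $M\otimes_AK$.

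Lift $\Pi$ to $\tilde\Pi\in\End(N')$, restricting to the identity on $M'$. The operators $e\tilde\Pi$, $\tilde\Pi e$ and $[v,\tilde\Pi]$, for $v\in T$, all lie in $\fm\End(N')$. Hence $\tilde\Pi e\tilde\Pi$ lies in $\fm\End(N')$, and
\[
[v,\tilde\Pi e\tilde\Pi]=[v,\tilde\Pi]\,e\tilde\Pi+\tilde\Pi e\,[v,\tilde\Pi]\in\fm^2\End(N').
\]
Therefore $\psi\otimes n\mapsto\psi(\tilde\Pi e\tilde\Pi n)$ defines an $A$-linear map $N^*\otimes_TN\to\fm/\fm^2$. It kills $\fp(N^*\otimes_TN)$. But it sends $c_2$ to the class of $t(\sigma)$, which is nonzero by Lemma \ref{lem:B}(1). This is a contradiction.
\end{proof}

Propositions \ref{prop:three} and \ref{prop:nonnormal} complete the proof of Theorem \ref{thm:C}.

\section{Some applications and examples}

\begin{proof}[Proof of Corollary \ref{cor:D}]
Theorem \ref{thm:B} shows that (a) implies (b) and (c). By Theorem \ref{thm:C}, each of (b) and (c) forces $A$ to be normal of dimension at most two. A normal Noetherian ring of dimension at most one is regular, so (a) follows from the assumption on $A$.
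\end{proof}

The integration problem of \cite{AES} asks when $L\cong\lL(\cH)$ for some $\cH$. Theorem \ref{thm:B} gives a necessary condition in terms of representations. It applies in particular to Lie algebroids on smooth affine curves and surfaces.

\begin{corollary}
Let $A$ be regular Noetherian of dimension at most two. Let $L$ be a Lie--Rinehart algebra which is finitely generated as an $A$-module. Then $L$ embeds in $\lL(\cH)$ for some commutative Hopf algebroid $\cH$ if and only if $L$ acts faithfully on some finitely generated projective $A$-module.
\end{corollary}
\begin{proof}
For $P\in\cA_{\cV_A(L)}$, let $K_P\subseteq L$ be the submodule of elements acting as zero on $P$. By Theorem \ref{thm:B}(2) and (F3), every morphism $L\to\lL(\cH)$ kills $\bigcap_PK_P$. This intersection is exactly the kernel of the unit $L\to\lL(\iI(L))$.

It remains to see that the intersection equals one of the $K_P$. The algebra $A$ is a finite product of domains, each $L/K_P$ is torsion-free, and $K_{P\oplus Q}=K_P\cap K_Q$. Choose $P$ so that the sum of the ranks of $K_P$ over the components of $A$ is minimal. Then $K_P/K_{P\oplus Q}$ is torsion-free of rank zero, hence zero, for every $Q$.
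\end{proof}

\begin{example}\label{ex:all}
\begin{enumerate}[label=(\arabic*)]
\item Let $A$ be the coordinate ring of a smooth affine variety. The adjunction \eqref{eq:adj} on Galois Hopf algebroids holds if and only if the dimension is at most two. For an affine curve it holds if and only if the curve is smooth.
\item It holds over every Pr\"ufer domain and every von Neumann regular algebra, whether Noetherian or not.
\item It fails over $\mathcal C^\infty(\mathcal M)$ for every smooth manifold $\mathcal M$ of dimension $n\ge3$. Indeed, Taylor expansion at a point gives condition (i) with $S=\mathbb R[[x_1,\dots,x_n]]$.
\item It fails over the normal surface $A=\K[x_1,x_2,x_3]/(x_1^4+x_2^4+x_3^4)$, which satisfies (i) with $S=\K[x_1,x_2,x_3]$. So ``regular'' cannot be replaced by ``normal'' in Theorem \ref{thm:B}(2).
\end{enumerate}
\end{example}

\end{document}
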